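# Well-posedness of characteristic initial-boundary value problems with physical-viscosity boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ancona, Marson and Spinolo proved existence of small BV solutions for systems of conservation laws on a half-line, with a possibly characteristic boundary and the boundary condition induced by a physical viscosity. They assumed that every field is genuinely nonlinear or linearly degenerate, and they left uniqueness open. We prove existence without that assumption. With it, we prove uniqueness among all small admissible BV solutions. We also prove that the solution and its boundary flux depend Lipschitz continuously in $L^1$ on the data, uniformly in time.

## 1. Setting and results

We study
$$u_t+f(u)_x=0\quad(t,x>0),\qquad u(0,\cdot)=u_0,\tag{1.1}$$
for $u\in\mathbb R^N$ near a constant state, which we take to be $0$. This is the formal limit as $\nu\to0$ of
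$$G(w)_t+f(G(w))_x=\nu(\mathcal D(w)w_x)_x,\qquad \beta(w(t,0),b(t))=0.$$
Here $u=G(w)$ is a change of variables with $G(0)=0$, and $f,G,\mathcal D$ are smooth. Write $w=(w_1,w_2)\in\mathbb R^{N_1}\times\mathbb R^{N-N_1}$. The hypotheses of [AMS], imposed near $0$, are the following.

* **(H1) Normal form.** There is a smooth invertible matrix $M(w)$ such that:
  * $E=M\,DG$ is symmetric, positive definite and block diagonal;
  * $A=M\,D(f\circ G)$ is symmetric;
  * $B=M\mathcal D=\operatorname{diag}(0,B_{22})$, with $B_{22}$ symmetric and positive definite;
  * the first $N_1$ components of $M(\partial_\xi\mathcal D)\xi$ vanish for all $\xi$.
* **(H2)** No eigenvector of $E^{-1}A$ lies in $\ker B$.
* **(H3)** The system is strictly hyperbolic.
* **(H4)** Every field is genuinely nonlinear or linearly degenerate.
* **(H5)** One of the following holds:
  * (A) $A_{11}$ is invertible;
  * (B) $A_{11}=\alpha(w)E_{11}$, and at zeros of $\alpha$ the gradient $\nabla\alpha$ is a nonzero element of $\{0\}\times\operatorname{ran}A_{21}$;
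  * (C) $A_{11}\equiv0$.

The word "nonzero" in (B) is not written in [AMS]. However, their §9 uses that the sign of $\alpha$ depends only on $w_2$, which requires some nondegeneracy. For the Navier–Stokes and MHD equations, $\alpha$ is the fluid velocity.

The condition $\beta(w,b)=0$ means $w_2=b_2$, together with:

* in case (A), $\Pi_+(w_1-b_1)=0$, where $\Pi_+$ is the positive spectral projection of $A_{11}$;
* in case (B) with $\alpha(b)>0$, $w_1=b_1$.

Let $S_i(u,s)$ be the $i$-th Hugoniot curve through $u$, with speed $\lambda_i(u,s)$. The jump from $u$ on the left to $S_i(u,s)$ on the right is *Liu admissible* if $\lambda_i(u,\tau)\ge\lambda_i(u,s)$ for all $\tau$ between $0$ and $s$. Under (H4) this is the Lax condition for small jumps.

Fix a sufficiently small $\rho>0$. We write $\bar u\sim b$ if there is a $C^1$ *boundary layer* $w:[0,\infty)\to\{|w|<\rho\}$, with a limit at infinity, such that
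$$\mathcal D(w)w'=f(G(w))-f(\bar u),\qquad\beta(w(0),b)=0,\tag{1.2}$$
and the jump from $G(w(\infty))$ to $\bar u$ is either trivial or Liu admissible with speed $0$. Under (H4) this is [AMS, Definition 1.1] with the layer required to be small, as the layers constructed there are.

Put $\|\cdot\|_{BV}=\sup|\cdot|+\operatorname{TV}$. An **admissible solution** is a weak solution $u\in C([0,\infty);L^1_{\rm loc})$ of (1.1) such that:

* $\sup_t\|u(t)\|_{BV}<\infty$;
* $\mathcal H^1$-almost every approximate jump is Liu admissible;
* $u(t,0+)\sim b(t)$ for a.e. $t$.

### Previous results

The best general result is [AMS, Theorem 1.1]: under (H1)–(H5), small BV data admit a global admissible solution. Uniqueness, stability and the removal of (H4) are explicitly left open there. The related results are these.

* Without (H4), Bianchini and Spinolo [BS1, BS2] treated constant data $u_0,b$. Ancona and Bianchini [AB] treated general small data, including Lipschitz dependence, for the artificial viscosity $\nu u_{xx}$.
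* Under (H4), $L^1$ stability is known for non-characteristic boundaries [DM, CG].
* For the different, viscosity-independent boundary condition of Dubois and LeFloch, existence is proved in [A], and stability for $2\times2$ systems in [AC].
* Kang, Meng, Oh and Vasseur [KMOV] recently proved weak–BV uniqueness and Hölder stability for the boundary condition of [AMS]; see also [MV]. They treat isentropic Euler with a constant boundary datum and a subsonic, hence non-characteristic, BV solution. Their competing solutions need not be BV, so their result is not contained in ours.

### New results

**Theorem 1 (existence without (H4)).** *Assume (H1), (H2), (H3) and (H5). If $\delta_0=\|u_0\|_{BV}+\|b\|_{BV}$ is small enough, there is a global admissible solution with*
$$\sup_t\|u(t)\|_{BV}+\operatorname{TV}f(u(\cdot,0+))\le C\delta_0 .$$
*It satisfies the entropy inequality for every convex entropy of the system.*

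**Theorem 2 (uniqueness and stability).** *Assume (H1)–(H5). There are $\delta_1,L,\Lambda>0$ with the following property. Let $u,v$ be admissible solutions with data $(u_0,b)$ and $(v_0,\tilde b)$. Suppose that $u(t),v(t),b,\tilde b$ have BV norm at most $\delta_1$ for all $t$. Then for all $R,T>0$,*
$$\int_0^R|u-v|(T,x)\,dx+\int_0^T|f(u)-f(v)|(t,0+)\,dt\le L\int_0^{R+\Lambda T}|u_0-v_0|\,dx+L\int_0^T|b-\tilde b|\,dt .$$

In particular, the solution of [AMS] is unique in this class, and their front-tracking approximations converge without passing to subsequences. Theorem 1 covers, for example, barotropic Navier–Stokes with any smooth pressure law with $p'>0$, at a sonic state where genuine nonlinearity fails.

We do not prove uniqueness without (H4), nor convergence as $\nu\to0$.

The proofs do not use the front-tracking analysis of [AMS]. They have three main ingredients.

1. The relation $\sim$ is reduced to Lipschitz constraints on the flux and one scalar condition of Bardos–le Roux–Nédélec type [BLN] (§2).
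2. A virial estimate for a random Glimm scheme shows that the flux is almost constant across thin strips (§5).
3. A version of the Bressan–Liu–Yang functional [BLY] decreases in expectation for two schemes driven by the same random numbers (§6).

### Normalisations

After a linear change of $u$ and a rescaling of time, we may assume
$$f(0)=0,\qquad Df(0)=\operatorname{diag}(\lambda_1^0<\dots<\lambda_N^0),\qquad|\lambda_i^0|<\tfrac14 .$$
In these units $\Lambda=1$. We also assume $\lambda_k^0=0$ for some $k$. If no eigenvalue vanishes, append the decoupled equation $z_t=\nu z_{xx}$ with zero data; this preserves all the hypotheses.

Hugoniot curves are parametrised by $(S_i(u,s))_i=u_i+s$. Vectors carry the $\ell^1$ norm, $e_i$ are the coordinate vectors, and $\sigma^-=\max(-\sigma,0)$. Throughout, $\delta$ is a small parameter and all states are $O(\delta)$. Constants $C$ and $O(\cdot)$ do not depend on $\delta$.

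## 2. Reduction of the boundary condition

Let $c=\lambda_i^0+O(\delta)$. For small $z\in\mathbb R$ and $q\in\mathbb R^N$, let $U$ be the unique small state with $U_i=z$ and $(f(U)-cU-q)_j=0$ for $j\ne i$. Put
$$\Gamma(z;q,c)=(f(U)-cU-q)_i .$$
For fixed $(q,c)$, write $z_1\rightsquigarrow z_2$ if $(z_2-z_1)\Gamma(z;q,c)\ge0$ for all $z$ between $z_1$ and $z_2$. This relation is transitive: a level strictly between $z_1$ and $z_3$ is crossed in the same direction by one of the steps $z_1\rightsquigarrow z_2\rightsquigarrow z_3$.

**Lemma 3.**

(a) *$\Gamma(z;q,c)+q_i$ is $O(\delta)$-Lipschitz in $(z,q)$.*

(b) *If $\varrho=f(u)-cu-q$, then $\Gamma(u_i;q,c)=\varrho_i+O(\delta)|\varrho|$.*

(c) *If $f(u^\pm)-cu^\pm=q$, the jump from $u^-$ to $u^+$ is Liu admissible if and only if $u_i^-\rightsquigarrow u_i^+$.*

*Proof.* The map $u\mapsto(u_i,(f(u)-cu)_{j\ne i})$ is a local diffeomorphism, and the gradient of $(f(u)-cu)_i$ is $O(\delta)$. This gives (a) and (b). Applying (b) to $S_i(u^-,\tau)$ gives
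$$\Gamma(u_i^-+\tau;q,c)=(1+O(\delta))\,\tau\,(\lambda_i(u^-,\tau)-c),$$
which proves (c). ∎

**Proposition 4.** *Assume (H1), (H2), (H3) and (H5). There are Lipschitz maps $H,Z$, vanishing at the origin, with the following property. For small $\bar u,b$ and $q=f(\bar u)$, the relation $\bar u\sim b$ is equivalent to*
$$q_{>k}=H(q_{\le k},b),\qquad Z(q_{\le k},b)\rightsquigarrow\bar u_k\ \text{ with respect to }\Gamma(\cdot\,;q,0).\tag{2.1}$$

The later sections use only (2.1). Both theorems therefore hold for every boundary condition of this form.

*Proof.* We use the standard local theory of centre manifolds, centre-stable manifolds and their stable foliations [HPS]. These have any prescribed finite smoothness on a small enough neighbourhood.

Write $M(w)(f(G(w))-q)=(\mathcal C(w,q),B_{22}\zeta(w,q))$. The differential equation in (1.2) becomes
$$\mathcal C(w,q)=0,\qquad w_2'=\zeta(w,q).\tag{2.2}$$
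Let $M_1$ consist of the first $N_1$ rows of $M$. On $\{\mathcal C=0\}$ we have $f-q=\mathcal D\xi$ for every $\xi=(\xi_1,\zeta)$. Since $M_1\mathcal D=0$, (H1) gives $(\partial_\xi M_1)\mathcal D\xi=0$. Hence
$$\partial_{w_1}\mathcal C=A_{11},\qquad(\partial_{w_2}\mathcal C)\zeta=A_{12}\zeta\qquad\text{on }\{\mathcal C=0\}.\tag{2.3}$$

*Step 1: the regular case, $A_{11}(0)$ invertible.* Put $y=w_2$ and solve the constraint as $w=\mathcal W(y,q)$. Layers are then the convergent solutions of the *reduced equation*
$$y'=\Pi\zeta(\mathcal W(y,q),q),\tag{2.4}$$
with $\Pi=\mathrm{Id}$, whose initial value satisfies
$$\beta(\mathcal W(y,q),b)=0.\tag{I}$$

*Step 2: the singular case.* Here $A_{11}=\alpha E_{11}$ and $\alpha(0)=0$; case (C) is $\alpha\equiv0$. We desingularise as in [BS2].

By (H2), $A_{21}(0)$ is injective. By (H5), $\nabla\alpha=(0,A_{21}a)+O(|\alpha|)$ with $a$ bounded. Therefore
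$$|\alpha'|\le C|\alpha||w'|\tag{2.5}$$
along curves with constant $w_2$, and along curves satisfying $\alpha E_{11}w_1'+A_{12}w_2'=0$. By (2.3), layers are of the second kind. So the sign of $\alpha$ depends only on $w_2$ and is constant along each layer.

Let $\Pi$ be the orthogonal projection onto $\ker A_{12}(0)$, and put $y=\Pi w_2$. Then $(w_1,y,q)$ are coordinates on $\{\mathcal C=0\}$. By (2.3), the vector field
$$X:\qquad\dot w_1=-E_{11}^{-1}A_{12}\zeta,\qquad\dot w_2=\alpha\zeta,\qquad\dot q=0$$
is tangent to this manifold. Its orbits also satisfy (2.5).

At the origin, $\dot y$ and $\dot q$ have zero linear part, while $\partial\dot w_1/\partial w_1=-E_{11}^{-1}A_{12}B_{22}^{-1}A_{21}$ has negative eigenvalues. Thus $X$ has an attracting centre manifold $\mathcal M=\{w=\mathcal W(y,q)\}$. Let $\pi(w_1,y,q)$ be the $y$-coordinate of the base point of the stable fibre through $(w_1,y,q)$.

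Solutions of (2.4) give solutions $\mathcal W(y,q)$ of (2.2). To see this, put $\xi_1=\partial_y\mathcal W_1\Pi\zeta$. Invariance of $\mathcal M$ says that $\alpha E_{11}\xi_1+A_{12}\zeta=0$. By (2.3), $(\xi_1,\zeta)$ is then tangent to $\{\mathcal C(\cdot,q)=0\}$. It has the same $(w_1,y)$-coordinates as $\partial_y\mathcal W\,\Pi\zeta$, so these two vectors are equal.

Suppose that $\alpha=\mathcal C=0$ at a point. Then both vanish on the whole slice through that point with $(w_2,q)$ fixed, by (2.5) and because $\partial_{w_1}\mathcal C=A_{11}+O(|\mathcal C|)$. The slice is invariant, and its orbits converge exponentially to the equilibrium $\mathcal W(y,q)$. It is therefore a stable fibre. It follows that the sign of $\alpha$ is constant on every fibre.

We can now describe all layers.

* If $\alpha(b)<0$, a layer is a bounded backward orbit of $X$. If $\alpha(b)=0$, it consists of equilibria of $X$. In both cases it lies on $\mathcal M$. It is therefore a solution of (2.4) satisfying (I), which now reads $\mathcal W_2(y,q)=b_2$.
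* If $\alpha(b)>0$, a layer is the forward orbit of $X$ through $b$, with $dx=\alpha\,d\tau$.

In the second case, $x\to\infty$ along every small forward orbit with $\alpha>0$. Indeed, $|X|\le C(e^{-\tau/C}+\alpha)$ along the orbit. If $\int\alpha\,d\tau$ were finite, (2.5) would bound $\alpha$ from below, a contradiction. Hence convergent layers correspond, with the same limits, to convergent solutions of (2.4) whose initial value satisfies
$$\mathcal C(b,q)=0,\qquad y=\pi(b_1,\Pi b_2,q).\tag{II}$$
When $\alpha(b)=0$, the description of the slices shows that (I) implies (II).

*Step 3: transversality.* In this step all matrices are evaluated at $0$. Let $r_i=DG^{-1}e_i$; these are the eigenvectors of $E^{-1}A$, and they are $E$-orthogonal. In the two cases, the linearisation of (2.4) at $q=0$ is
$$B_{22}y'=(A_{22}-A_{21}A_{11}^{-1}A_{12})y,\qquad\text{respectively}\qquad\Pi B_{22}y'=\Pi A_{22}y .$$
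Let $n_+$ be the number of positive eigenvalues of $A_{11}$ in the regular case, and let $n_+=N_1$ in the singular case. Block elimination in $A$ and Sylvester's law of inertia show that the linearisation has real spectrum, a simple zero eigenvalue, and $N-k-n_+$ positive eigenvalues.

A convergent solution lies in the centre-stable manifold of (2.4), with $q$ as a parameter. This imposes $N-k-n_+$ equations on $(y,q)$. Each of (I) and (II) imposes $\dim y+n_+$ more. We obtain a square system for $(y,q_{>k})$, and we claim that its linearisation is injective.

Take $(y,q)$ in its kernel, with $q_{\le k}=0$, and put $\bar w=\sum_{i>k}q_ir_i/\lambda_i^0$. The linearised reduced flow gives a solution of $Bw'=A(w-\bar w)$ with no growing mode. Thus
$$w=\bar w+ar_k+\tilde w,\qquad B\tilde w'=A\tilde w,$$
where $\tilde w$ is an exponentially decaying solution of the homogeneous linearised reduced flow.

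The linearisation of (I) gives $w(0)=(n,0)$ with $n^tA_{11}n\le0$. The same holds for (II): since $d\pi=dy$ at the origin, it gives $\Pi w_2(0)=0$ and $A_{12}w_2(0)=0$.

Now $(n,0)^tA\tilde w(0)=(n,0)^tB\tilde w'(0)=0$, and $(\tilde w^tA\tilde w)'=2\tilde w'^{\,t}B\tilde w'$. Evaluating the quadratic form $A$ on $\bar w+ar_k=(n,0)-\tilde w(0)$ gives
$$0\le\bar w^tA\bar w=n^tA_{11}n-2\int_0^\infty\tilde w'^{\,t}B\tilde w'\,dx\le0 .$$
So $\bar w=0$ and $\tilde w_2\equiv0$. The latter forces $\tilde w\equiv0$, because $\tilde w$ is determined by its $y$-coordinate. Then $ar_k\in\ker B$, so $a=0$ by (H2). This proves the claim.

The implicit function theorem now gives $q_{>k}=H(q_{\le k},b)$ and $y=Y(q_{\le k},b)$. In the singular case, the $C^1$ solutions obtained from (I) and (II) agree on $\{\alpha(b)=0\}$, so they glue to Lipschitz maps.

*Step 4: the centre dynamics.* For each $q$, the centre manifold of (2.4) is a curve that contains all small states with flux $q$. At the origin it is tangent to $r_k$, so we parametrise it by $z=G_k(w)$. Along it,
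$$f(G(w))-q=z'\,\mathcal D\,\partial_zw .$$
At the origin, $(\mathcal Dr_k)_k=r_k^tBr_k/r_k^tEr_k>0$ by (H2). By Lemma 3(b), $z'$ has the sign of $\Gamma(z;q,0)$. Define $Z$ as the $z$-coordinate of the base point of the stable fibre through $(Y,q)$.

Suppose $\bar u\sim b$. Then $q_{>k}=H$, and the centre orbit from $Z$ converges to $\underline z=G_k(w(\infty))$. By Lemma 3(c), $Z\rightsquigarrow\underline z\rightsquigarrow\bar u_k$, which gives (2.1).

Conversely, assume (2.1). Since $\Gamma(\bar u_k;q,0)=0$, there is a first zero $\underline z$ of $\Gamma$ on the way from $Z$ to $\bar u_k$. The centre orbit from $Z$ converges to it, and $\underline z\rightsquigarrow\bar u_k$. This yields a layer of size $O(|\bar u|+|b|)$ followed by an admissible stationary jump. ∎

## 3. Riemann fans

We use the wave curves of Bianchini and Bressan [BB, §14]. The centre manifold for viscous profiles of $u_t+f(u)_x=u_{xx}$ provides $C^2$ vectors $\tilde r_i(u,p,\sigma)$. We normalise their $i$-th component to be $1$. At $p=0$, $\tilde r_i$ is the $i$-th eigenvector of $Df(u)$, so $\partial_\sigma\tilde r_i=O(|p|)$.

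For a function $\ell$ on an interval, let $P\ell$ be the derivative of the convex envelope of a primitive of $\ell$. The operator $P$ preserves order, constants and integrals, and hence is nonexpansive in $L^1$.

The *$i$-wave* of strength $s$ issuing from $u$ is the solution on $[0,|s|]$ of
$$\begin{gathered}\gamma(0)=u,\qquad\gamma'=\varsigma\,\tilde r_i(\gamma,\varsigma p,\sigma),\qquad\ell=\varsigma\,(Df(\gamma)\gamma')_i,\\ \sigma=P\ell,\qquad p(\tau)=\int_0^\tau(\ell-\sigma)\ge0,\end{gathered}\tag{3.1}$$
where $\varsigma=\operatorname{sgn}s$.

Consider the iteration $\ell\mapsto(\sigma,p)\mapsto\gamma\mapsto\ell$ on functions uniformly close to $\lambda_i^0$. A change of $(u,\ell)$ in $\mathbb R^N\times L^1$ changes $\gamma'$ and the new $\ell$, in $L^1$, by at most $C|s|$ times as much. This follows from Gronwall's lemma and $|\partial_\sigma\tilde r_i|\le C|s|$. So the iteration is a contraction. Its fixed point satisfies $\gamma'=\varsigma e_i+O(\delta)$ and $\ell,\sigma=\lambda_i^0+O(\delta)$.

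On each component of $\{p>0\}$, $\sigma$ is constant and $\gamma$ traces a viscous profile with derivative $p\gamma'$. Almost everywhere on $\{p=0\}$, $(\sigma,\gamma')$ is an eigenpair of $Df(\gamma)$. Consequently
$$f(\gamma(\tau))=f(u)+\int_0^\tau\sigma\gamma'+p(\tau)\gamma'(\tau).\tag{3.2}$$

A *fan* consists of consecutive waves of the families $1,\dots,N$, with $\gamma(\tau)$ placed at $x/t=\sigma(\tau)$. By [BB, §14] it is the vanishing-viscosity solution of its Riemann problem, so it satisfies all convex entropy inequalities. Its jumps are Liu admissible, by (3.2) and Lemma 3. Cutting a fan at any speed gives two fans.

The *speed measure* $\mu$ of a fan is the sum, over its waves, of the images of Lebesgue measure under $\sigma$. By (3.2), a fan with left state $u^l$ has flux
$$F=f(u^l)-\sum_i\int\sigma_i^-\gamma_i'\tag{3.3}$$
at $x=0$. Also by (3.2), the variation of $f(u)-cu$ across it is at most $C\int|\sigma-c|\,d\mu$.

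**A defect estimate.** Suppose $(\gamma^0,\ell^0,\sigma^0,p^0)$ satisfies (3.1), except possibly for the conditions $\gamma^0(0)=u$ and $\sigma^0=P\ell^0$. Put $\Delta(\tau)=\int_0^\tau(\sigma^0-P\ell^0)$. The first iteration replaces $(p^0,\sigma^0)$ by $(p^0+\Delta,\sigma^0-\Delta')$. The contraction principle therefore gives, for the true wave,
$$\|\gamma'-\gamma^{0\prime}\|_1+\|\sigma-P\ell^0\|_1\le C|s||u-\gamma^0(0)|+C\int\big(|\Delta|+p^0|\Delta'|\big).\tag{3.4}$$

Apply this to the restriction to $[0,|s|]$ of a longer wave of the same sign, with data $(\tilde u,\tilde s)$. The two convex envelopes agree up to the last zero of $p^0$. After that point the envelope of the longer wave is affine. So $\Delta$ is monotone, with total variation $p^0(|s|)\le C\delta|s-\tilde s|$. Hence
$$\|\gamma'-\tilde\gamma'\|_{L^1(0,|s|)}+\|\sigma-\tilde\sigma\|_{L^1(0,|s|)}\le C|s||u-\tilde u|+C\delta|s-\tilde s|.\tag{3.5}$$

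It follows that any two small states $u^l,u^r$ are joined by a unique small fan. Moreover, up to $O(\delta)$-Lipschitz functions of $(u^l,u^r)$,
$$s_i=u_i^r-u_i^l,\qquad F_i=\lambda_i^0u_i^r\ \ (i\le k),\qquad F_i=\lambda_i^0u_i^l\ \ (i>k).\tag{3.6}$$

Define the distance between two $i$-waves as $|s-\tilde s|+\|\sigma-\tilde\sigma\|_1+\|\gamma'-\tilde\gamma'\|_1$, with functions extended by zero. In this distance, a fan depends Lipschitz continuously on its end states.

For a finite row of adjacent fans, let $V$ be the sum of the absolute strengths. We use Bianchini's potential [Bi]
$$Q=\sum|s||\tilde s|+\sum_i\iint|\sigma-\tilde\sigma|\,d\mu^i(\sigma)\,d\mu^i(\tilde\sigma).$$
The first sum runs over pairs in which the left wave belongs to the higher family, and $\mu^i$ is the speed measure of all the $i$-waves in the row. Put $\Upsilon=\delta V+Q$. Cutting fans changes neither $V$ nor $Q$.

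**Lemma 5 (merging).** *In a row with $V\le\delta$, replace two adjacent fans $\mathcal R^l,\mathcal R^r$ by the single fan $\mathcal R$ joining their outer states. There is $\mathcal E\ge0$ such that:*

(a) *$\Upsilon$ decreases by at least $\mathcal E/2$;*

(b) *$\int\sigma^-d\mu$ increases by at most $C\mathcal E$;*

(c) *$\int\sigma\,d\mu$ and the total absolute strength of each family change by at most $C\mathcal E/\delta$;*

(d) *$|F(\mathcal R)-F(\mathcal R^l)|+\sum_{i<k}|s_i-s_i^l|\le C\int\sigma^-d\mu^r+C\mathcal E$.*

*Proof.* We first build a model for the $i$-wave of $\mathcal R$, of strength $s_i^l+s_i^r$.

*Opposite signs.* Put $d_i=\min(|s_i^l|,|s_i^r|)$ and $I_i=0$. Delete the shorter wave and the final piece of length $d_i$ of the longer one.

*Equal signs.* Concatenate the two pairs $(\gamma',\sigma)$, and replace the concatenated speed $\sigma^0$ by $P\sigma^0$. Put
$$\Delta(\tau)=\int_0^\tau(\sigma^0-P\sigma^0)\ge0,\qquad I_i=\int\Delta,\qquad d_i=0 .$$
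On each component of $\{\Delta>0\}$, $P\sigma^0$ is constant, and $\Delta$ is convex on each side of the junction. So this set is empty or is a single interval $J$ containing the junction. The function $\Delta$ increases up to the junction and decreases after it. The model replaces $\sigma^0$ on $J$ by its mean.

Set
$$\mathcal E=\sum_{i>j}|s_i^ls_j^r|+\sum_i(I_i+\delta d_i).$$
We claim that each wave of $\mathcal R$ is within distance $C\mathcal E$ of its model.

First reorder the waves by family. By (3.5), transposing adjacent waves of strengths $s,\tilde s$ changes all waves and the final state by $O(|s\tilde s|)$.

Next replace each pair of $i$-waves by a single wave of strength $s_i^l+s_i^r$. For opposite signs, (3.5) and $\gamma'=\pm e_i+O(\delta)$ bound both the distance to the model and the change of the final state by $C\delta d_i$. For equal signs, apply (3.4) to the concatenation, for which $P\ell^0=P\sigma^0$. Since $p^0$ vanishes at the junction and at both ends, integration by parts on each side gives
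$$\int p^0|\Delta'|\le\int|p^{0\prime}|\,\Delta\le C\int\Delta .$$
The reordering changed $\int\Delta$ by at most $C\mathcal E$, so the error is $O(\mathcal E)$.

Finally, correct the strengths by $O(\mathcal E)$ to restore the final state. This proves the claim.

Passing from the model to $\mathcal R$ changes $\Upsilon$ by $O(\delta\mathcal E)$, and it changes the quantities in (b)–(d) by $O(\mathcal E)$. It remains to examine the model.

(a) In the model, $V$ drops by $2\sum d_i$, and the first part of $Q$ drops by at least $\sum_{i>j}|s_i^ls_j^r|$. Deletion does not increase the second part of $Q$. Averaging removes the contribution of $J\times J$, which is at least
$$2\iint_{\tau<\tau',\ \tau,\tau'\in J}\big(\sigma^0(\tau)-\sigma^0(\tau')\big)\,d\tau\,d\tau'=4I_i .$$
By Jensen's inequality, the other contributions do not increase. So $\Upsilon$ drops by at least $(1-C\delta)\mathcal E$.

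(b), (c) Neither averaging nor deletion increases $\int\sigma^-d\mu$. Averaging preserves the strengths and $\int\sigma\,d\mu$, while deletion changes them by $O(d_i)$.

(d) For $i<k$ we have $d_i\le|s_i^r|\le C\int\sigma^-d\mu^r$. This controls the strengths, and also the deletions in (3.3) for these families. A deletion in family $k$ changes (3.3) by $O(\delta d_k)$. Averaging does not increase $\int\sigma^-$, and it lowers $\sigma^-$ only to the right of the junction. Therefore
$$\|(P\sigma^0)^--(\sigma^0)^-\|_1\le2\int\sigma^-d\mu^r .$$
The waves of $\mathcal R^r$ themselves contribute $O(\int\sigma^-d\mu^r)$ to (3.3). This proves (d). ∎

## 4. The scheme

For small $u,b$, let $s$ and $F$ be the strengths and the flux of the fan from a *ghost state* $g$ to $u$. Put
$$\Psi(g;u,b)=\big(s_1,\dots,s_{k-1},\ g_k-Z(F_{\le k},b),\ F_{>k}-H(F_{\le k},b)\big).$$
By (3.6), $\Psi(\cdot\,;u,b)$ is an $O(\delta)$-Lipschitz perturbation of a fixed invertible diagonal map. It therefore has a unique small zero $g(u,b)=O(|u|+|b|)$, and
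$$|g-g(u,b)|\le C|\Psi(g;u,b)|.\tag{4.1}$$

The trace $\bar u$ at $x=0+$ of the fan from $g(u,b)$ to $u$ satisfies (2.1). Indeed, $\bar u=\gamma(\bar\tau)$ lies on the $k$-wave issuing from $g$, with $\sigma\le0$ on $(0,\bar\tau)$. For $\tau\le\bar\tau$, (3.2) gives
$$f(\gamma(\tau))-F=p(\tau)\gamma'(\tau)+\int_\tau^{\bar\tau}\sigma^-\gamma' .$$
This is a nonnegative multiple of $\varsigma e_k+O(\delta)$. By Lemma 3(b), $Z=g_k\rightsquigarrow\bar u_k$.

Let $\varepsilon\in\{2^{-m}:m\in\mathbb N\}$, $t_n=n\varepsilon$ and $x_j=j\varepsilon$. Let $\theta_0,\theta_1,\dots$ be independent and uniformly distributed on $(0,1)$. Put
$$u_j^0=u_0(\min(x_j,1/\varepsilon)+),\qquad b^n=b(t_n+).$$
Given $(u_j^n)_{j\ge0}$, set $u_{-1}^n=g^n=g(u_0^n,b^n)$. For $t_n\le t<t_{n+1}$, define $u^\varepsilon$ on $x>0$ by placing the fan from $u_{j-1}^n$ to $u_j^n$ at each node $x_j$, $j\ge0$. Then sample:
$$u_j^{n+1}=u^\varepsilon(t_{n+1}-,\,x_j+\theta_n\varepsilon).$$
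Let $\mu_j^n$ be the speed measure at node $j$. Let $b^\varepsilon$ be the step function with values $b^n$, and put $q^\varepsilon(t)=f(u^\varepsilon(t,0+))$.

We always keep the whole fan at node $0$ in the row, including its part with nonpositive speed. A step then consists of three operations.

1. Cut the fans. Waves with $\sigma>\theta_n$ move one node to the right. Waves with $\sigma\le\theta_n-1$ at nodes $j\ge1$ move one node to the left.
2. Merge the at most two fans at each node. Let $\mathcal E_n$ be the sum of the resulting amounts $\mathcal E$.
3. Replace $g^n$ by $g^{n+1}$.

Put $a_n=\mathcal E_n/\delta+|g^{n+1}-g^n|$.

**Proposition 6.** *There is $C_*$ with the following property. Suppose $\|u_0\|_{BV}+\|b\|_{BV}\le\delta_0$, with $\delta_0$ small, and put $\delta=C_*\delta_0$. Then for every sampling sequence the scheme is globally defined, and*
$$\sup_nV^n+\sup_t\|u^\varepsilon(t)\|_{BV}+\sum_na_n+\operatorname{TV}q^\varepsilon\le C\delta_0 .$$

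*Proof.* Assume inductively that $\Upsilon\le\delta^2$ up to step $n$. By Lemma 5(a), $V\le\delta$ throughout operation 2, so all states are $O(\delta)$.

Following an idea of [AMS], put $\Sigma^n=\sum_{j\ge1}\int\sigma^-d\mu_j^n$. Let $o_n$ be the integral of $\sigma^-$ over the waves that move from node $1$ to node $0$. Waves leaving node $0$ have positive speed, so Lemma 5(b) gives
$$\Sigma^{n+1}-\Sigma^n\le-o_n+C\mathcal E_n.\tag{4.2}$$

Removing waves of positive speed from node $0$ changes neither $F$ nor $s_1,\dots,s_{k-1}$. By Lemma 5(d), merging changes them by at most $C(o_n+\mathcal E_n)$. So (4.1) gives
$$|g^{n+1}-g^n|+|q^\varepsilon(t_{n+1}+)-q^\varepsilon(t_n+)|\le C\big(o_n+\mathcal E_n+|b^{n+1}-b^n|\big).\tag{4.3}$$
By Lemma 5(a) and the Lipschitz dependence of fans on their end states,
$$\Upsilon^{n+1}-\Upsilon^n\le-\tfrac12\mathcal E_n+C\delta|g^{n+1}-g^n|.\tag{4.4}$$

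Initially $\Sigma^0\le C\delta_0$ and $\Upsilon^0\le C\delta\delta_0$. Summing (4.2)–(4.4) gives
$$\Upsilon^{n+1}+\big(\tfrac12-C\delta\big)\sum_{m\le n}\mathcal E_m\le C\delta\delta_0 ,$$
with $C$ independent of $C_*$. Taking $C_*\ge C$ closes the induction. It also gives $V^n+\sum\mathcal E_m/\delta\le C\delta_0$. The remaining bounds follow from (4.2) and (4.3). ∎

As usual, these bounds imply $\|u^\varepsilon(t)-u^\varepsilon(t')\|_{L^1}\le C(|t-t'|+\varepsilon)$.

## 5. Proof of Theorem 1

We use Glimm's probabilistic observation [G]. A sum of $O(1/\varepsilon)$ martingale differences, each of size $O(\varepsilon)$, has variance $O(\varepsilon)$. It therefore tends to $0$ almost surely along $\varepsilon=2^{-m}$.

In the weak form of the equation, and in each entropy inequality, the sampling error at one step is $O(\varepsilon)$ and has conditional mean $O(\varepsilon^2)$. By using a countable dense set of test functions, we see that almost surely every subsequential limit of $u^\varepsilon$ is an entropy weak solution with datum $u_0$. It remains to prove the Liu condition and the boundary condition.

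**Lemma 7 (thin strips).** *Almost surely, the following holds. Let $|c|\le1$ and $J(t)=\{x>0:|x-\xi-ct|<d\}$. Assume that either $\xi=c=0$, or $\xi+ct>4d$ on $[T_1,T_2]$. Then*
$$\limsup_{\varepsilon\to0}\int_{T_1}^{T_2}\operatorname{TV}\big(f(u^\varepsilon(t))-cu^\varepsilon(t);J(t)\big)\,dt\le C\sqrt{d\,(T_2-T_1)} .$$

*Proof.* By enlarging the strip slightly, it suffices to treat rational parameters. Take a smooth nondecreasing $\chi$ with $|\chi|\le3d$, with $\chi'=1$ on $[-2d,2d]$, and with $\chi'=0$ outside $[-3d,3d]$. Put
$$\mathcal V^n=\sum_{j\ge0}\chi(x_j-\xi-ct_n)\int(\sigma-c)\,d\mu_j^n=O(d).$$
By Lemma 5(c), $\mathcal V^{n+1}-\mathcal V^n=X_n+O(d\,a_n)$. Here $X_n=O(\varepsilon)$ is the change caused by operation 1 and by the advance of time. So every partial sum of the $X_n$ is $O(d)$.

The expected displacement of a wave of speed $\sigma$ is $\varepsilon\sigma$ at nodes $j\ge1$, and $\varepsilon\max(\sigma,0)$ at node $0$. Under either assumption on the strip, Taylor's formula gives
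$$\mathbb E(X_n\mid\theta_0,\dots,\theta_{n-1})=\varepsilon\sum_j\chi'(x_j-\xi-ct_n)\int(\sigma-c)^2d\hat\mu_j^n+O(\varepsilon^2).$$
Here $\hat\mu_j^n=\mu_j^n$ for $j\ge1$, and $\hat\mu_0^n$ is the part of $\mu_0^n$ with $\sigma>0$. The constants in $O(\varepsilon)$ and $O(\varepsilon^2)$ may depend on $\chi$.

Sum over $T_1\le t_n\le T_2$ and apply Glimm's observation. Almost surely,
$$\limsup_{\varepsilon\to0}\ \sum_n\varepsilon\sum_{|x_j-\xi-ct_n|\le2d}\int(\sigma-c)^2d\hat\mu_j^n\le Cd .$$
The variation of $f(u)-cu$ across the part of a fan lying in $x>0$ is at most $C\int|\sigma-c|\,d\hat\mu_j^n$. The Cauchy–Schwarz inequality finishes the proof. ∎

**Lemma 8 (crossing a level).** *Let $u$ be a small BV function on $(x',x'')$ whose jumps are Liu admissible shocks. Suppose that $|f(u)-cu-q|\le\omega$, where $c=\lambda_i^0+O(\delta)$. If $u_i(x'+)<z<u_i(x''-)$, then $\Gamma(z;q,c)\ge-C\omega$. If $u_i(x'+)>z>u_i(x''-)$, then $\Gamma(z;q,c)\le C\omega$.*

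*Proof.* We treat the first case; the second is symmetric. At some point the one-sided limits satisfy $u_i^-\le z\le u_i^+$. If there is a jump there, of speed $\sigma$, then $|\sigma-c||u^+-u^-|\le2\omega$.

If there is no jump, or the jump is not of family $i$, then $|u^+-u^-|\le C\omega$. Lemma 3(a),(b) give $\Gamma(z;q,c)=O(\omega)$.

Otherwise put $\tau=z-u_i^-\ge0$ and $\tilde u=S_i(u^-,\tau)$. Then
$$f(\tilde u)-c\tilde u-q=(\lambda_i(u^-,\tau)-\sigma)(\tilde u-u^-)+O(\omega).$$
The scalar factor is nonnegative by Liu's condition. Now apply Lemma 3(b). ∎

Fix a sampling sequence for which the almost sure statements above hold. By Helly's theorem, choose a subsequence along which $u^\varepsilon\to u$ and $q^\varepsilon\to q$ almost everywhere.

**The boundary condition.** Put
$$\omega_d(t)=\liminf_{\varepsilon\to0}\operatorname{TV}\big(f(u^\varepsilon(t));(0,d)\big).$$
By Lemma 7 and Fatou's lemma, $\int_0^T\omega_d\le C\sqrt{dT}$. Since $\omega_d$ is monotone in $d$, we have $\omega_d(t)\to0$ as $d\to0$ for a.e. $t$.

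Fix such a non-dyadic $t$ at which $q^\varepsilon(t)\to q(t)$, $b^\varepsilon(t)\to b(t)$, and $u^\varepsilon(t,\cdot)\to u(t,\cdot)$ almost everywhere. For each $d$, along a further subsequence,
$$|f(u^\varepsilon(t,x))-q^\varepsilon(t)|\le\omega_d(t)+o(1)\qquad(0<x<d).$$
Hence $\bar u=u(t,0+)$ satisfies $f(\bar u)=q(t)$. The equality in (2.1) passes to the limit, and so does the bound on $\operatorname{TV}q^\varepsilon$.

Suppose $Z(q_{\le k},b)<z<\bar u_k$. Choose $x\in(0,d)$ with $u_k^\varepsilon(t,x)\to u_k(t,x)>z$. For small $\varepsilon$ there are two cases.

* If $z\le u_k^\varepsilon(t,0+)$, the boundary condition satisfied by $u^\varepsilon$ gives $\Gamma(z;q^\varepsilon,0)\ge0$.
* Otherwise Lemma 8 on $(0,x)$ gives $\Gamma(z;q^\varepsilon,0)\ge-C\omega_d(t)-o(1)$.

Letting $\varepsilon\to0$ and then $d\to0$ gives $\Gamma(z;q,0)\ge0$. The case $Z>\bar u_k$ is symmetric. So (2.1) holds.

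**The Liu condition.** Let $(\bar t,\bar x)$ be an approximate jump point, with states $u^\pm$, speed $c$ and family $i$. Put $q=f(u^\pm)-cu^\pm$. For small $\vartheta>0$, consider the parallelogram
$$|t-\bar t|<r,\qquad|x-\bar x-c(t-\bar t)|<\vartheta r .$$
Take $r$ small and then $\varepsilon$ small. The means of $|u^\varepsilon-u^\pm|$ over the two halves of the parallelogram are then at most $\vartheta$. By Lemma 7, the time average of the variation of $f(u^\varepsilon)-cu^\varepsilon$ across it is at most $C\sqrt\vartheta$.

So some horizontal segment in the parallelogram has end states within $C\sqrt\vartheta$ of $u^-$ and $u^+$, and satisfies the hypothesis of Lemma 8 with $\omega=C\sqrt\vartheta$. Letting $\vartheta\to0$ gives $u_i^-\rightsquigarrow u_i^+$. By Lemma 3(c), the jump is Liu admissible. This proves Theorem 1. ∎

## 6. Stability of the scheme in expectation

From now on assume (H4). Orient the coordinates so that $\partial_s\lambda_i(u,s)>0$ for genuinely nonlinear fields. The fans are then Lax's, and genuinely nonlinear shocks have $s<0$.

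Join two small states $u,v$ along successive Hugoniot curves $S_1,\dots,S_N$, with strengths $\eta_i$ and speeds $\hat\lambda_i$. These are smooth functions of $(u,v)$, and $\eta-(v-u)$ is $O(\delta)$-Lipschitz. For any $c$,
$$f(v)-f(u)-c(v-u)=\sum_iy_i\hat r_i,\qquad y_i=(\hat\lambda_i-c)\eta_i,\tag{6.1}$$
with smooth vectors $\hat r_i(u,v)=e_i+O(\delta)$. Estimating fronts in terms of the $y_i$ is close to the approach of [HL].

Let $u^\varepsilon,v^\varepsilon$ be two runs of the scheme with the same $\theta_n$. Let $m_i^u(t,x)$ be the total absolute strength of the $i$-waves of $u^\varepsilon(t)$ lying to the right of $x$, and define $m_i^v$ likewise. Put $\mathcal A(t)=\sum_{t_{n+1}\le t}(a_n^u+a_n^v)$, and set
$$W_i=K_i\Big[1+\kappa\sum_{j\ne i}\operatorname{sgn}(i-j)(m_j^u+m_j^v)+\kappa\operatorname{sgn}(\eta_i)(m_i^u-m_i^v)-\kappa'\mathcal A\Big],$$
$$\phi=\sum_iW_i|\eta_i|,\qquad\psi=\sum_iW_i\hat\lambda_i|\eta_i| .$$
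Here $K_i=K$ for $i\le k$ and $K_i=1$ for $i>k$. These are the weights of [BLY], rewritten to involve only waves to the right of $x$. As a result, waves crossing the boundary do not change them.

We choose $K\ge1$, then $\kappa$, then $\kappa'$, and finally $\delta$. By Proposition 6, the nonconstant terms in the bracket then have total size at most $1/4$. In particular, $\phi$ is comparable to $|u^\varepsilon-v^\varepsilon|$.

**Lemma 9 (the boundary is dissipative).** *For $K$ large, if $u\sim b$ and $v\sim\tilde b$, then*
$$\psi\le-\tfrac12|f(u)-f(v)|+C|b-\tilde b| .$$

*Proof.* Take $c=0$ in (6.1). Put $q=f(u)$, $\tilde q=f(v)$ and $e=|y|+|b-\tilde b|$. Then $\tilde q-q=y+O(\delta)|y|$. The equality in (2.1) gives
$$|y_{>k}|\le C_1\big(|y_{\le k}|+|b-\tilde b|\big).\tag{6.2}$$

We claim that $|y_k|\le C\delta e$ if $\hat\lambda_k>0$. Suppose $\eta_k>0$; the other sign is symmetric. Since $|\eta_i|\le C|y|$ for $i\ne k$, we have $u_k\le v_k+Ce$. The corresponding values $Z,\tilde Z$ satisfy $|Z-\tilde Z|\le Ce$. By (2.1),
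$$\Gamma(\cdot\,;q,0)\le0\ \text{ on }[u_k,\max(u_k,Z)],\qquad\Gamma(\cdot\,;\tilde q,0)\ge0\ \text{ on }[\min(v_k,\tilde Z),v_k].$$
The left end of each interval exceeds the right end of the other by at most $Ce$. So they contain points $z$ and $\tilde z$, respectively, with $|z-\tilde z|\le Ce$. By Lemma 3(a),
$$0\le\Gamma(\tilde z;\tilde q,0)-\Gamma(z;q,0)=q_k-\tilde q_k+O(\delta e)=-y_k+O(\delta e).$$
This proves the claim.

For either sign of $\hat\lambda_k$ we now have
$$\psi\le-\tfrac K2|y_{\le k}|+2|y_{>k}|+CK\delta e .$$
Take $K=8C_1+4$ and use (6.2). ∎

**Lemma 10.** *For $\kappa$ large, $\phi_t+\psi_x\le0$ in each open strip $t_n<t<t_{n+1}$, $x>0$.*

*Proof.* Consider first a Rankine–Hugoniot jump $v^+=S_j(v^-,s)$ of speed $c$, with $u$ fixed. Across it, $m_j^v$ drops by $|s|$. We estimate the jump, right value minus left value, of
$$\psi-c\phi=\sum_iW_i\operatorname{sgn}(\eta_i)\,y_i .$$
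Write $y=y^-$. The left side of (6.1) does not jump, and each $\hat r_i$ jumps by $O(|s|)$. Hence
$$|y^+-y|\le C|s||y|,\qquad|\eta_i^\pm|\le C|y|\quad(i\ne j).$$

For $i\ne j$, the $i$-th term equals $\operatorname{sgn}(i-j)W_i|y_i|$. With the $m$'s frozen, it is a Lipschitz function of $y_i$. So its jump is at most
$$-K_i\kappa|s||y_i|+CK|s||y|.\tag{6.3}$$

For $i=j$, put $\varsigma^\pm=\operatorname{sgn}\eta_j^\pm$. The jump of the $j$-th term is
$$K_j\big[(\varsigma^+-\varsigma^-)\Theta+\kappa|s|\big]y_j+O(K|s||y|),\qquad\Theta\in[\tfrac34,\tfrac54].\tag{6.4}$$
By the symmetry of the Rankine–Hugoniot relation, $\hat\lambda_j^-=\lambda_j(v^-,-\eta_j^-)+O(|y|)$. Also $c=\lambda_j(v^-,s)$ and $\eta_j^+=\eta_j^-+s+O(|y|)$. Therefore
$$y_j=-a\,\eta_j^-\eta_j^++O(|\eta_j^-||y|),$$
where $0\le a\le C$, and $a=0$ for a linearly degenerate field. There are three cases. In the last two, $|\eta_j^\pm|\le C|s|$.

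* If $\varsigma^+=\varsigma^-$, then $y_j\le-|y_j|+C\delta|y|$. Since $\kappa\delta\le1$, (6.3) holds for $i=j$.
* If $\varsigma^+\ne\varsigma^-$ and $s<0$, then $\eta_j^+<\eta_j^-$. The bracket in (6.4) is bounded and at most $-\kappa|s|$, while $y_j\ge|y_j|-C|s||y|$. Again (6.3) holds.
* If $\varsigma^+\ne\varsigma^-$ and $s>0$, then $|y_j|\le C|s||y|+Cas^2$. So (6.3) holds up to an error $CKas^2$.

For a jump $u^+=S_j(u^-,s)$, the same computation gives $y_j=+a\eta_j^-\eta_j^++O(|\eta_j^-||y|)$. The term $\kappa|s|$ in (6.4) changes sign, and $s<0$ now implies $\eta_j^+>\eta_j^-$. The three cases give the same bounds.

Choose $\kappa\ge CK$ and sum over $i$. The jump of $\psi-c\phi$ is nonpositive at shocks and contacts, and at most $CKs^2$ at a non-entropic jump. Coinciding jumps of $u$ and $v$ are treated one after the other.

Finally, near a given node, replace each rarefaction by $m$ Rankine–Hugoniot jumps of equal strength. The total error is $O(1/m)$. As $m\to\infty$, the fans and their cumulative strengths converge boundedly almost everywhere. Since $\phi$ and $\psi$ are continuous functions of these quantities, the inequality passes to the limit. ∎

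**Proposition 11.** *For a grid time $t_*\le T$,*
$$\begin{aligned}&\mathbb E\Big[\int_0^R|u^\varepsilon-v^\varepsilon|(T)\,dx+\int_{t_*}^T|q^\varepsilon-\tilde q^\varepsilon|\,dt\Big]\\&\qquad\le L\,\mathbb E\int_0^{R+T-t_*+\varepsilon}|u^\varepsilon-v^\varepsilon|(t_*)\,dx+L\int_{t_*}^T|b^\varepsilon-\tilde b^\varepsilon|\,dt .\end{aligned}$$
*The small data at time $t_*$ may depend on the earlier $\theta_n$. The estimate also holds with $v^\varepsilon$ replaced by a constant $\bar v\sim\tilde b$, where $\tilde b$ is constant.*

*Proof.* Let $R'$ be the first multiple of $\varepsilon$ with $R'\ge R+T$, and put $\Phi(t)=\int_0^{R'-t}\phi\,dx$. Since $|\psi|\le\phi$, Lemma 10 gives $\Phi'\le\psi(t,0+)$ inside each strip. Lemma 9 bounds $\psi(t,0+)$.

At time $t_{n+1}$, the waves assigned to the nodes to the right of the $j$-th cell are exactly those to the right of $x_j+\theta_n\varepsilon$. By Lemma 5(c), the new values of $m_i^u,m_i^v$ in that cell differ from the sampled old values by at most $C(a_n^u+a_n^v)$. For $\kappa'\ge C\kappa$, the jump of $\mathcal A$ compensates for this. Thus
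$$\phi(t_{n+1}+,x)\le\phi(t_{n+1}-,x_j+\theta_n\varepsilon)\qquad(x_j<x<x_{j+1}).$$
Averaging over $\theta_n$ gives $\mathbb E\,\Phi(t_{n+1}+)\le\mathbb E\,\Phi(t_{n+1}-)$. Summing over the strips proves the estimate. For a constant $\bar v$, use the same argument with $m^v=0$ and $a^v=0$. ∎

## 7. Proof of Theorem 2

Let $\mathcal S$ be the standard semigroup on the whole line, defined on $L^1$ data of small variation. We use three known facts.

* **(S1)** [BD, Theorem 1.1] An $L^1$-continuous weak solution with values in the domain of $\mathcal S$, whose shocks are Liu admissible, is a trajectory of $\mathcal S$.
* **(S2)** [Br, Ch. 9; BB, §15] For every datum $\bar v$ and every point $\xi$, the $L^1(\xi-h,\xi+h)$ distance between $\mathcal S_h\bar v$ and the Riemann fan with states $\bar v(\xi\pm)$ is $o(h)$.
* **(S3)** [same references] Let $\xi\in(x',x'')$, and let $U^\flat$ solve $U_t+Df(\bar v(\xi))U_x=0$ with datum $\bar v$. Then
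$$\int_{x'+h}^{x''-h}|\mathcal S_h\bar v-U^\flat(h)|\,dx\le Ch\operatorname{TV}(\bar v;(x',x''))^2+o(h).$$

Let $u$ be any small admissible solution. When applying $\mathcal S$ to $u(t)$, we set it equal to zero outside a large interval $(0,R_1)$. The next lemma is a local form of the argument of Bressan and De Lellis [BD].

**Lemma 12.** *For a.e. $t$ and every $R<R_1$,*
$$\int_0^h|u(t+h,x)-u(t,0+)|\,dx+\int_h^R|u(t+h)-\mathcal S_hu(t)|\,dx=o(h).$$

*Proof.* The equation makes $t\mapsto u(t)$ Lipschitz in the $L^1$ distance, so $u$ is locally BV up to the boundary. By the trace and structure theorems for BV functions, and by Lebesgue's theorem, almost every $t$ has the following properties.

1. The blow-up of $u$ at $(t,0)$ is the constant $u(t,0+)$.
2. At each jump point $\xi$ of $u(t,\cdot)$, the blow-up is an admissible shock with states $u(t,\xi\pm)$.
3. $t$ is a Lebesgue point of $t'\mapsto\operatorname{TV}(u(t');J)$ for every open interval $J\subset(0,\infty)$ with rational endpoints.

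By Lipschitz continuity in time, the blow-ups converge in $L^1_{\rm loc}$ at each rescaled time. So property 1 handles the first integral. Property 2 and (S2) handle the interval $|x-\xi|<h$ around any fixed jump point $\xi$.

Fix $\vartheta>0$. Cover $(0,R]$ by finitely many rational open intervals $J$, with overlap at most two, such that the variation $V_J$ of $u(t)$ on $J$, after removing at most one jump point, is less than $\vartheta$. Let $(x',x'')$ be a component of what remains of $J$. Let $V(t')$ be the variation of $u(t')$ on the section $(x'+(t'-t),\,x''-(t'-t))$.

By property 2, the variation of $u(t')$ in the cone issuing from the removed point is at least the size of that jump, up to $o(1)$. Property 3 then gives
$$\frac1h\int_t^{t+h}\max(V(t')-V_J,0)\,dt'\to0 .$$

Fix $\xi\in(x',x'')$. By $L^1$ continuity, $|u(t',\cdot)-u(t,\xi)|\le V(t')+V_J+o(1)$ on the section. So the measure $(f(u)-Df(u(t,\xi))u)_x$ has mass at most $CV(t')(V(t')+V_J+o(1))$ there. Duhamel's formula gives
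$$\int_{x'+h}^{x''-h}|u(t+h)-U^\flat(h)|\,dx\le ChV_J^2+o(h).$$
Combining this with (S3) and summing over $J$ bounds the second integral by $C\vartheta h+o(h)$. Since $\vartheta$ is arbitrary, the lemma follows. ∎

We now show that the scheme converges in mean to $u$. Fix $R,T$, and take $R_1>R+2T+2$. For $0\le t\le T$, let $u^{\varepsilon,t}$ be the scheme started at time $\varepsilon\lfloor t/\varepsilon\rfloor$ from the datum $u(t)$. All these runs use the same $\theta_n$ and $b^n$. Take $\delta_1$ so small that Propositions 6 and 11 apply to these runs and to their restarts. Put
$$\Omega(t)=\limsup_{\varepsilon\to0}\mathbb E\int_0^R|u^{\varepsilon,t}(T)-u(T)|\,dx .$$
Then $\Omega(T)=0$. Proposition 11, applied from the starting time of $u^{\varepsilon,t+h}$, gives
$$|\Omega(t+h)-\Omega(t)|\le L\limsup_{\varepsilon\to0}\mathbb E\int_0^{R+T+1}|u^{\varepsilon,t}(t+h)-u(t+h)|\,dx.\tag{7.1}$$
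The right side is $O(h)$, so $\Omega$ is Lipschitz. We claim that it is $o(h)$ for a.e. $t$.

*The region $x>h$.* Up to $O(1)$ cells, $u^{\varepsilon,t}(t+h)$ coincides there with Glimm's scheme on the whole line. By the interior part of §5, almost surely every limit of that scheme is a Liu admissible weak solution. By (S1), the scheme converges in mean to $\mathcal S_hu(t)$; shifting the sequence $(\theta_n)$ does not change its law. By Lemma 12, this region contributes $o(h)$.

*The region $0<x<h$.* For a.e. $t$, $b$ is continuous at $t$ and $u(t,0+)\sim b(t)$. Comparing with this constant in Proposition 11 gives
$$\limsup_{\varepsilon\to0}\mathbb E\int_0^h|u^{\varepsilon,t}(t+h)-u(t,0+)|\,dx\le L\int_0^{2h}|u(t,x)-u(t,0+)|\,dx+L\int_t^{t+h}|b(t')-b(t)|\,dt' .$$
The right side is $o(h)$. By Lemma 12, this region also contributes $o(h)$ to (7.1).

Thus $\Omega'=0$ almost everywhere, and so $\Omega(0)=0$. The scheme with data $(u_0,b)$ therefore converges in mean to every small admissible solution with those data. This proves uniqueness.

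Finally, let $u,v$ be as in Theorem 2. Along a subsequence, their schemes converge to them in $L^1_{\rm loc}$ almost surely. By §5, the discrete boundary fluxes then converge in $L^1_{\rm loc}$ to $f(u(\cdot,0+))$ and $f(v(\cdot,0+))$. Letting $\varepsilon\to0$ in Proposition 11 with $t_*=0$ gives the estimate of Theorem 2. ∎

## References

[A] D. Amadori, Initial-boundary value problems for nonlinear systems of conservation laws, *NoDEA* 4 (1997).

[AB] F. Ancona, S. Bianchini, Vanishing viscosity solutions of hyperbolic systems of conservation laws with boundary, *Proceedings of WASCOM 2005*, World Scientific, 2006.

[AC] D. Amadori, R. M. Colombo, Continuous dependence for 2×2 conservation laws with boundary, *J. Differential Equations* 138 (1997).

[AMS] F. Ancona, A. Marson, L. V. Spinolo, Existence of vanishing physical viscosity solutions of characteristic initial-boundary value problems for systems of conservation laws, arXiv:2401.14865.

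[BB] S. Bianchini, A. Bressan, Vanishing viscosity solutions of nonlinear hyperbolic systems, *Ann. of Math.* 161 (2005).

[BD] A. Bressan, C. De Lellis, A remark on the uniqueness of solutions to hyperbolic conservation laws, *Arch. Ration. Mech. Anal.* 247 (2023); arXiv:2305.17203.

[Bi] S. Bianchini, Interaction estimates and Glimm functional for general hyperbolic systems, *Discrete Contin. Dyn. Syst.* 9 (2003).

[BLN] C. Bardos, A. Y. le Roux, J.-C. Nédélec, First order quasilinear equations with boundary conditions, *Comm. Partial Differential Equations* 4 (1979).

[BLY] A. Bressan, T.-P. Liu, T. Yang, $L^1$ stability estimates for $n\times n$ conservation laws, *Arch. Ration. Mech. Anal.* 149 (1999).

[Br] A. Bressan, *Hyperbolic Systems of Conservation Laws*, Oxford University Press, 2000.

[BS1] S. Bianchini, L. V. Spinolo, The boundary Riemann solver coming from the real vanishing viscosity approximation, *Arch. Ration. Mech. Anal.* 191 (2009).

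[BS2] S. Bianchini, L. V. Spinolo, Characteristic boundary layers for mixed hyperbolic-parabolic systems in one space dimension, and applications to the Navier–Stokes and MHD equations, *Comm. Pure Appl. Math.* 73 (2020); arXiv:1810.06320.

[CG] R. M. Colombo, G. Guerra, On general balance laws with boundary, *J. Differential Equations* 248 (2010).

[DM] C. Donadello, A. Marson, Stability of front tracking solutions to the initial and boundary value problem for systems of conservation laws, *NoDEA* 14 (2007).

[G] J. Glimm, Solutions in the large for nonlinear hyperbolic systems of equations, *Comm. Pure Appl. Math.* 18 (1965).

[HL] J. Hu, P. G. LeFloch, $L^1$ continuous dependence property for systems of conservation laws, *Arch. Ration. Mech. Anal.* 151 (2000).

[HPS] M. Hirsch, C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Mathematics 583, Springer, 1977.

[KMOV] M.-J. Kang, J. Meng, H. Oh, A. F. Vasseur, Weak-BV stability of inflow and outflow problems for the isentropic Euler system, arXiv:2610.03236.

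[MV] J. Meng, A. F. Vasseur, Weak-BV stability and inviscid limits for barotropic flows with outflow boundary conditions, arXiv:2610.07574.
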